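\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title{\bf\Large Frankl's problem on cross-intersecting families for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cF\subseteq\binom{[n]}{k}$ and $\cG\subseteq\binom{[n]}{\ell}$ be cross-intersecting, where $\cF$ is $t$-intersecting and contains all $k$-subsets of $[m]$. Wu, Feng and Li determined the maximum of $|\cF|+|\cG|$ for $t=k-\ell+1$, as conjectured by Frankl. Jia, Xiang, Xiao and Zhang extended this to families containing all $k$-sets with at least $r$ elements in $[m]$, still assuming $t>k-\ell$. We remove that assumption and determine the maximum for all $n,k,\ell,t$. More generally, for $n\ge\max\{k+\ell,2k-t+1\}$ we maximize $\alpha|\cF|+\beta|\cG|$ for all $\alpha,\beta\ge0$. The case $\beta=0$ gives the largest size of a $t$-intersecting family containing a given clique, and includes the bound of the Ahlswede--Khachatrian theorem. The key ingredient is a weighted theorem on lattice paths. We also extend Frankl's conjectured inequality to cross-$p$-intersecting families.
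\end{abstract}

\section{Introduction}

We write $[a,b]$ for the set of integers $i$ with $a\le i\le b$, put $[n]=[1,n]$, and denote the family of $k$-subsets of $X$ by $\binom Xk$. Families $\cF$ and $\cG$ are \textit{cross-$p$-intersecting} if $|F\cap G|\ge p$ whenever $F\in\cF$ and $G\in\cG$. A family is \textit{$t$-intersecting} if it is cross-$t$-intersecting with itself. The parameter is omitted when it equals $1$.

By the Erd\H os--Ko--Rado theorem \cite{EKR}, an intersecting subfamily of $\binom{[n]}k$ with $n\ge2k$ has at most $\binom{n-1}{k-1}$ members. Ahlswede and Khachatrian \cite{AK97} proved a conjecture of Frankl \cite{F78} on the $t$-intersecting case: for $n\ge 2k-t+1$, the maximum size is attained by one of the families
\[
\Big\{F\in\tbinom{[n]}k:\ |F\cap[t+2j]|\ge t+j\Big\},\qquad 0\le j\le k-t.
\]
For weighted versions of this problem, see Bey and Engel \cite{BE} and Gu and Wu \cite{GW}.

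Li, Chen, Huang and Lih \cite{LCHL} asked for the largest intersecting family that contains the clique $\binom{[m]}k$, and Frankl \cite{F20} answered the question for all $n$. The case $m=k+1$ corresponds to the Hilton--Milner theorem \cite{HM}, whose $t$-intersecting analogue is the nontrivial-intersection theorem of Ahlswede and Khachatrian \cite{AK96}.

Hilton and Milner \cite{HM} also bounded the sum of the sizes of two non-empty cross-intersecting families, and Frankl and Tokushige \cite{FT} did so for different uniformities. In 2016, Frankl considered pairs in which one family satisfies an intersection condition of its own.

\begin{theorem}[Frankl \cite{F16}]\label{thm:F}
Let $k\ge\ell\ge1$ and $n\ge k+\ell$. Let $\cF\subseteq\binom{[n]}k$ and $\cG\subseteq\binom{[n]}\ell$ be cross-intersecting.
\begin{itemize}
\item[\rm(i)] If $\cF$ is $(k-\ell)$-intersecting, then $|\cF|+|\cG|\le\binom n\ell$.
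\item[\rm(ii)] If $\cF$ is non-empty and $(k-\ell+1)$-intersecting, then $|\cF|+|\cG|\le\binom n\ell-\binom{n-k}\ell+1$.
\end{itemize}
\end{theorem}

This paper concerns the common generalization of these problems, in which $\cF$ is $t$-intersecting for an arbitrary $t$ and contains a prescribed clique.

\section{Main results}

The following extension of Theorem \ref{thm:F}(ii) was conjectured in \cite{F16}.

\begin{theorem}[Wu, Feng and Li \cite{WFL}]\label{thm:WFL}
Let $k\ge\ell>s\ge0$ and $n\ge k+\ell$. Let $\cF\subseteq\binom{[n]}k$ and $\cG\subseteq\binom{[n]}\ell$ be cross-intersecting. If $\cF$ is $(k-\ell+1)$-intersecting and $\binom{[k+s]}k\subseteq\cF$, then
\[
|\cF|+|\cG|\le\binom{k+s}k+\binom n\ell-\sum_{i=0}^s\binom{k+s}i\binom{n-k-s}{\ell-i}.
\]
\end{theorem}

The strongest extension that we know replaces the clique by a more general family. Let $k,t,m,r$ be positive integers with
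\begin{equation}\label{eq:par}
r\le\min\{k,m\}\qquad\text{and}\qquad m+t\le2r,
\end{equation}
so that $t\le r$, and put
\[
\cF_\infty=\Big\{F\in\tbinom{[n]}k:|F\cap[m]|\ge r\Big\},\qquad
\cG_\infty=\Big\{G\in\tbinom{[n]}\ell:|G\cap[m]|\ge m-r+1\Big\}.
\]
For $r=k$, the family $\cF_\infty$ is the clique $\binom{[m]}k$.

\begin{theorem}[Jia, Xiang, Xiao and Zhang \cite{JXXZ}]\label{thm:JXXZ}
Assume \eqref{eq:par}, and let $k>\ell>k-t$, $\ell>m-r$ and $n\ge2\ell+t$. Let $\cF\subseteq\binom{[n]}k$ and $\cG\subseteq\binom{[n]}\ell$ be cross-intersecting. If $\cF$ is $t$-intersecting and $\cF_\infty\subseteq\cF$, then $|\cF|+|\cG|\le|\cF_\infty|+|\cG_\infty|$.
\end{theorem}

The cases of equality are also determined in \cite{JXXZ}. Both theorems require $t>k-\ell$, and in both the smallest permitted $\cF$ is optimal. For $t\le k-\ell$ other pairs compete. For $j\ge0$ with $t+2j\le n$, define
\begin{align*}
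\cF_j&=\cF_\infty\cup\Big\{F\in\tbinom{[n]}k:\ |F\cap[m]|\ge m-r+t,\ |F\cap[t+2j]|\ge t+j\Big\},\\
\cG_j&=\Big\{G\in\cG_\infty:\ |G\cap[m]|\ge r-t+1\ \text{ or }\ |G\cap[t+2j]|\ge j+1\Big\}.
\end{align*}
Counting elements in $[m]$ or in $[t+2j]$ shows that $\cF_j$ is $t$-intersecting and that $\cF_j,\cG_j$ are cross-intersecting. The same holds for $j=\infty$. Our main theorem says that one of these pairs is always optimal, even for weighted sums.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:par}, and let $\ell\ge1$ and $n\ge\max\{k+\ell,\,2k-t+1\}$. Let $\cF\subseteq\binom{[n]}k$ and $\cG\subseteq\binom{[n]}\ell$ be cross-intersecting. If $\cF$ is $t$-intersecting and $\cF_\infty\subseteq\cF$, then for all real $\alpha,\beta\ge0$,
\[
\alpha|\cF|+\beta|\cG|\le\max_{j\in[0,k-t]\cup\{\infty\}}\big(\alpha|\cF_j|+\beta|\cG_j|\big).
\]
\end{theorem}

The bound is attained for every choice of the parameters. For example, if $(n,k,\ell,t)=(12,6,2,3)$ and $m=r=6$, then $|\cF_j|+|\cG_j|$ equals $114,122,112,84,52$ for $j=0,1,2,3,\infty$, so the maximum is $122$.

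The remaining values of $n$ are easy for the sum $|\cF|+|\cG|$. If $k+\ell\le n\le2k-t$, then $\binom n\ell\le\binom nk$. A random disjoint pair of a $k$-set and an $\ell$-set shows that $|\cF|/\binom nk+|\cG|/\binom n\ell\le1$. Hence the maximum is $\binom nk$, attained by $\cF=\binom{[n]}k$. If $n<k+\ell$, then the cross-intersection condition is void and only $|\cF|$ has to be maximized. This is trivial for $n\le 2k-t$, and otherwise it is the case $\beta=0$, $\ell=1$ of the theorem. For cliques, that case reads as follows.

\begin{corollary}\label{cor:one}
Let $t\ge 1$ and $k\le m\le2k-t<n$. The maximum size of a $t$-intersecting family $\cF$ with $\binom{[m]}k\subseteq\cF\subseteq\binom{[n]}k$ is $\max_{0\le j\le k-t}|\cF_j|$, where $r=k$.
\end{corollary}

For $m=k$ this is the Ahlswede--Khachatrian bound, and for $t=1$ it is the problem solved in \cite{F20}. When $\cF$ is merely intersecting, the maximum in Theorem \ref{thm:main} has a closed form.

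\begin{corollary}\label{cor:int}
Let $k>\ell\ge1$, $k\le m<2k$ and $n\ge2k$. Let $\cF\subseteq\binom{[n]}k$ and $\cG\subseteq\binom{[n]}\ell$ be cross-intersecting. If $\cF$ is intersecting and $\binom{[m]}k\subseteq\cF$, then
\[
|\cF|+|\cG|\le\binom mk+\sum_{i=m-k+1}^{k-1}\binom{m-1}{i-1}\binom{n-m}{k-i}+\sum_{i=m-k+1}^{\ell}\binom{m-1}{i-1}\binom{n-m}{\ell-i},
\]
and this is best possible.
\end{corollary}

Our second theorem extends the inequalities of Theorems \ref{thm:WFL} and \ref{thm:JXXZ} to cross-$p$-intersecting families. Both are contained in the case $p=1$.

\begin{theorem}\label{thm:p}
Assume \eqref{eq:par}, and let $p\ge1$, $t\ge\max\{p,\,k-\ell+p\}$ and $n\ge k+\ell-p+1$. Let $\cF\subseteq\binom{[n]}k$ and $\cG\subseteq\binom{[n]}\ell$ be cross-$p$-intersecting. If $\cF$ is $t$-intersecting and $\cF_\infty\subseteq\cF$, then
\[
|\cF|+|\cG|\le|\cF_\infty|+\Big|\Big\{G\in\tbinom{[n]}\ell:|G\cap[m]|\ge m-r+p\Big\}\Big|,
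\]
and this is best possible.
\end{theorem}

The encoding of shifted families by lattice paths and the use of reflections go back to Frankl \cite{F78,F87}. The exchange by which we remove the last step of a path that is away from height zero is the generating set exchange of Ahlswede and Khachatrian \cite{AK97}, which is also the basis of \cite{JXXZ}. Our local moves are in the spirit of their pushing--pulling method \cite{AK99}. The new point is the treatment of height zero, through Lemma \ref{lem:half} and Claim \ref{cl:sign}. It avoids any comparison between the candidate families, and the Ahlswede--Khachatrian theorem is not used.

We do not classify all extremal pairs. For $p\ge2$, we also leave open the values of $t$ not covered by Theorem \ref{thm:p}.

\section{Proof of Theorem \ref{thm:main}}

A family is \textit{shifted} if it is closed under replacing an element of a member by a smaller element outside that member. For $i<j$, the shift $s_{i,j}$ of \cite{EKR} replaces $j$ by $i$ in each member containing $j$ but not $i$, unless the resulting set is already in the family. We use the following standard facts \cite{F87}. Shifts preserve sizes. A shift applied to two families at once preserves the cross-$p$-intersecting property, and in particular the $t$-intersecting property. Finitely many such shifts make both families shifted.

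Since $\cF_\infty$ is shifted, shifts also preserve the inclusion $\cF_\infty\subseteq\cF$. Hence we may assume in Theorems \ref{thm:main} and \ref{thm:p} that $\cF$ and $\cG$ are shifted. In both theorems $m\le2k-t<n$.

The first lemma is due to Frankl; see \cite{F87}. We include its short proof.

\begin{lemma}\label{lem:walk}
Let $\cF$ and $\cG$ be shifted and cross-$p$-intersecting, where $p\ge1$. For all $F\in\cF$ and $G\in\cG$ there is an $i$ with $|F\cap[i]|+|G\cap[i]|\ge i+p$.
\end{lemma}

\begin{proof}
Take a counterexample with $|F\cap G|$ minimum, and let $j$ be the $p$-th smallest element of $F\cap G$. Then $|(F\cup G)\cap[j]|+p=|F\cap[j]|+|G\cap[j]|<j+p$, so some $i<j$ lies outside $F\cup G$. Put $F'=(F\setminus\{j\})\cup\{i\}\in\cF$. For $h<j$ we have $|F'\cap G\cap[h]|<p$, and therefore $|F'\cap[h]|+|G\cap[h]|<h+p$. For $h\ge j$ we have $|F'\cap[h]|=|F\cap[h]|$. Thus $F',G$ is a counterexample with a smaller intersection.
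\end{proof}

\begin{lemma}\label{lem:core}
Assume \eqref{eq:par} and $n\ge\max\{k,m\}$. Let $p\ge1$ and $G\subseteq[n]$ with $n\ge k+|G|-p+1$. If $|F\cap G|\ge p$ for all $F\in\cF_\infty$, then $|G\cap[m]|\ge m-r+p$.
\end{lemma}

\begin{proof}
Let $H$ consist of $[n]\setminus G$ and the $\min\{p-1,|G|\}$ smallest elements of $G$. Then $|H|\ge k$ and $|H\cap G|<p$. If $|G\cap[m]|<m-r+p$, then $|H\cap[m]|\ge r$. So $H$ contains a member of $\cF_\infty$, a contradiction.
\end{proof}

An \textit{up-set} is a subset of a partially ordered set that is closed under passing to larger elements. The next lemma will allow us to keep at least half of the critical paths at height zero.

\begin{lemma}\label{lem:half}
Let $\cV\subseteq\cH\subseteq2^{[N]}$ be cross-intersecting up-sets with $\emptyset\notin\cH$. There is an intersecting up-set $\cJ$ with $\cV\subseteq\cJ\subseteq\cH$ that has the following property. If $S,S'$ are disjoint, $S\cup S'=[i,N]$ for some $i\in[N]$, and one of $S,S'$ is in $\cH$, then one of $S,S'$ is in $\cJ$.
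\end{lemma}

\begin{proof}
If $N=0$, take $\cJ=\emptyset$. Otherwise, for $S\in\cH$ let $\lambda(S)$ be the largest $h\in[N]$ with $S\cap[h,N]\in\cH$, and put $\lambda(S)=0$ for $S\notin\cH$. The function $\lambda$ is non-decreasing under inclusion. If $\lambda(S)>0$, then $\lambda(S)\in S$, by maximality and because $\emptyset\notin\cH$. Define
\[
\cJ=\big\{S\subseteq[N]:\ \lambda(S)>\lambda([N]\setminus S)\big\}.
\]
This is an up-set with no complementary pair, so it is intersecting. Clearly $\cJ\subseteq\cH$. If $S\in\cV$, then $S\in\cH$ and $[N]\setminus S\notin\cH$, so $S\in\cJ$.

Let $S,S'$ be as in the statement, and assume that $h:=\lambda(S)\ge\lambda(S')$. Then $h\ge i$, so $h\in S$ and $h\notin S'$. It follows that $\lambda(S')<h$. Therefore $([N]\setminus S)\cap[h,N]=S'\cap[h,N]\notin\cH$. This gives $\lambda([N]\setminus S)<h$, and so $S\in\cJ$.
\end{proof}

Fix $t\ge1$. Let $\cP_L$ be the set of \textit{paths} $x=(x_0,\dots,x_L)$ with $x_0=1-t$ and $|x_i-x_{i-1}|=1$, ordered coordinatewise. We identify $A\subseteq[L]$ with the path whose up-steps occur at the elements of $A$, that is,
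\begin{equation}\label{eq:path}
x_i=2|A\cap[i]|-i-t+1.
\end{equation}
Note that $x_i$ is odd exactly when $i\equiv t\pmod2$. We call $\cU\subseteq\cP_L$ \textit{good} if it is an up-set and there are no $x,y\in\cU$, distinct or not, with $x+y\le0$ in every coordinate. For $j\ge0$ with $t+2j\le L$, put
\[
\cD_j=\{x\in\cP_L:x_{t+2j}>0\}=\{A\subseteq[L]:|A\cap[t+2j]|\ge t+j\}.
\]
Call a function $f$ on $\mathbb Z$ \textit{falling} if $f(z+2)\le f(z)$ for all $z$. The main step is the following theorem.

\begin{theorem}\label{thm:key}
Let $\omega_0,\dots,\omega_{L-1}$ be positive even functions on $\mathbb Z$, and let $w:\mathbb Z\to\mathbb R$. Suppose that there is a positive function $g$ on $\mathbb Z$ such that $w(z)/g(z)$ and $g(z)/g(-z)$ are falling. For $\cU\subseteq\cP_L$ put
\[
W(\cU)=\sum_{x\in\cU}\omega(x)\,w(x_L),\qquad\text{where }\ \omega(x)=\prod_{i=0}^{L-1}\omega_i(x_i).
\]
Then every good $\cU$ satisfies $W(\cU)\le\max\big(\{0\}\cup\{W(\cD_j):t+2j\le L\}\big)$.
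\end{theorem}

\begin{proof}
We use induction on $L$. If $L<t$, then every path satisfies $x\le0$, so only the empty family is good. Let $L\ge t$, and call a good family \textit{optimal} if it maximizes $W$. It suffices to bound $W(\cU)$ for one optimal $\cU$.

When $L=t+2N$, define the \textit{pattern} of a path $x$ of length $L-1$ or $L$ by
\[
S(x)=\{j\in[N]:x_{t+2j-2}>0\}.
\]

\begin{claim}\label{cl:sign}
If $L=t+2N$, then there is an optimal $\cU$ such that, for paths with $x_{L-1}=0$, membership in $\cU$ depends only on $S(x)$ and $x_L$.
\end{claim}

\begin{proof}[Proof of claim]
Fix $i\in[1,L-2]$ and $z\ge1$. We define two maps on all sequences $x$ with steps $\pm1$ and $x_0\equiv t-1\pmod 2$. If $x_{i-1}=x_{i+1}=\pm z$, then the \textit{inward map} $\varphi$ resets $x_i$ to $\pm(z-1)$, and the \textit{outward map} $\psi$ resets $x_i$ to $\pm(z+1)$. Nothing else is changed.

Clearly $\varphi(-x)=-\varphi(x)$. Also, $x\le y$ implies $\varphi(x)\le\varphi(y)$. Indeed, a violation would give $\varphi(x)_i\ge\varphi(y)_i+2$ by parity, which forces $x_{i-1}=x_{i+1}=y_{i-1}=y_{i+1}$. But then $x_i$ and $y_i$ are either both unchanged or both reset to the same value. In particular, $x\le-y$ implies $\varphi(x)\le-\varphi(y)$. Hence $\varphi^{-1}(\cU)$ is good whenever $\cU$ is good, and the same holds for $\psi$.

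The paths with $x_{i-1}=x_{i+1}=\pm z$ form pairs that differ only at time $i$. As $\omega_i$ is even, the inner member of each pair carries the same fraction
\[
\theta=\frac{\omega_i(z-1)}{\omega_i(z-1)+\omega_i(z+1)}\in(0,1)
\]
of the weight of the pair. The family $\varphi^{-1}(\cU)$ contains both members or neither, according to whether the inner one is in $\cU$. For $\psi^{-1}(\cU)$ the outer member decides. Consequently
\[
W(\cU)=\theta\,W(\varphi^{-1}(\cU))+(1-\theta)\,W(\psi^{-1}(\cU)).
\]
So if $\cU$ is optimal, then $\varphi^{-1}(\cU)$ is optimal.

An inward map that changes a path decreases $\sum_i|x_i|$. By cycling through the inward maps sufficiently many times, we obtain a composition $\Phi$ of them such that, for every $x\in\cP_L$, the path $\Phi(x)$ is fixed by all inward maps. The map $\Phi$ preserves $S(x)$, $x_{L-1}$ and $x_L$.

Let $y$ be a fixed path with $y_{L-1}=0$. Then $|y_i|$ has no local maximum of value at least $2$ at a time in $[1,L-2]$. Hence, up to time $L-1$, the path never moves away from $0$ when it is at a non-zero height. It therefore rises straight to $0$ and then alternates between $0$ and $\pm1$. Such a path is determined by $S(y)$ and $y_L$. Thus, for any optimal $\cU$, the family $\Phi^{-1}(\cU)$ has the required property.
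\end{proof}

Let $\cU$ be optimal, and choose it as in Claim \ref{cl:sign} if $L\equiv t\pmod2$. Let $\cU^+$ and $\cU^-$ be the sets of paths in $\cP_{L-1}$ whose extension by an up-step, respectively a down-step, lies in $\cU$. These are up-sets, and $\cU^-\subseteq\cU^+$. Put
\[
\cC_z=\{x\in\cU^+\setminus\cU^-:x_{L-1}=z\}.
\]
For $\cS\subseteq\cP_{L-1}$, write $\omega(\cS)=\sum_{x\in\cS}\prod_{i=0}^{L-1}\omega_i(x_i)$. Comparing extensions and using that $\cU$ is good, we obtain two facts.
\begin{itemize}
\item[(a)] If $x\in\cU^+$, $y\ge x$ and $y_{L-1}>x_{L-1}$, then $y\in\cU^-$.
\item[(b)] If $x,y\in\cU^+$ and $x+y\le0$, then $x\in\cC_z$ and $y\in\cC_{-z}$ for some $z$.
\end{itemize}

\begin{claim}\label{cl:zero}
Either $L=t+2N$ and $\cU=\cD_N$, or there is $\cC_0'\subseteq\cC_0$ such that $\cC_0'$ is an up-set within $\cC_0$, no $x,y\in\cC_0'$ satisfy $x+y\le0$, and $\omega(\cC_0')\ge\frac12\omega(\cC_0)$.
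\end{claim}

\begin{proof}[Proof of claim]
If $L\not\equiv t\pmod2$, then $\cC_0=\emptyset$. So let $L=t+2N$. Let $\cH$ and $\cV$ be the sets of patterns of the paths ending at $0$ in $\cU^+$ and $\cU^-$, respectively. By Claim \ref{cl:sign}, a path $x\in\cP_{L-1}$ ending at $0$ lies in $\cC_0$ if and only if $S(x)\in\cH\setminus\cV$.

Every $S\subseteq[N]$ is the pattern of a path $\zeta_S\in\cP_{L-1}$ that rises straight to $0$ and then alternates between $0$ and $\pm1$. We have $\zeta_S\le\zeta_{S'}$ if $S\subseteq S'$, and $\zeta_S+\zeta_{S'}\le0$ if $S\cap S'=\emptyset$. Hence $\cV\subseteq\cH$ are up-sets, and they are cross-intersecting by (b).

Suppose that $\emptyset\in\cH$. The path $u$ given by $u_i=\max\{1-t-i,\ i-L+1\}$ has empty pattern, $u_{L-1}=0$ and $u_L=1$. So $u\in\cU$. Every $x\in\cP_L$ with $x_L>0$ satisfies $x\ge u$, and every $x\in\cP_L$ with $x_L<0$ satisfies $-x\ge u$. Hence $\cU=\cD_N$.

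Suppose now that $\emptyset\notin\cH$. Take $\cJ$ from Lemma \ref{lem:half}, and put $\cC_0'=\{x\in\cC_0:S(x)\in\cJ\}$. The first two properties hold because $\cJ$ is an intersecting up-set.

For the third, consider a path $x\in\cP_{L-1}$ ending at $0$, and let $t+2i-3$ be the time of its first zero, where $1\le i\le N+1$. If $i=N+1$, then $S(x)=\emptyset$ and $x\notin\cC_0$. Otherwise, let $x^*$ be obtained by changing the sign of $x$ after its first zero. This splits the remaining paths into pairs $\{x,x^*\}$ of equal $\omega$-weight, and $S(x)$ and $S(x^*)$ partition $[i,N]$. Suppose that $x\in\cC_0$. By Lemma \ref{lem:half}, one of $S(x),S(x^*)$ lies in $\cJ$. Neither lies in $\cV$, since $S(x)\in\cH\setminus\cV$ and $S(x^*)$ is disjoint from $S(x)$. Thus every pair that meets $\cC_0$ also meets $\cC_0'$, and $\omega(\cC_0')\ge\frac12\omega(\cC_0)$.
\end{proof}

If $\cU=\cD_N$ we are done, so let $\cC_0'$ be as in Claim \ref{cl:zero}. We now remove the last step. Put
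\[
v(z)=w(z-1)+w(z+1),\qquad \gamma(z)=g(z-1)+g(z+1),\qquad q_z=\frac{g(z+1)}{\gamma(z)}.
\]
A ratio $(a+a')/(b+b')$ with $b,b'>0$ lies between $a/b$ and $a'/b'$. Hence
\begin{equation}\label{eq:med}
\frac{w(z+1)}{g(z+1)}\le\frac{v(z)}{\gamma(z)}\le\frac{w(z-1)}{g(z-1)},\qquad
\frac{g(z+1)}{g(-z-1)}\le\frac{\gamma(z)}{\gamma(-z)}\le\frac{g(z-1)}{g(-z+1)}.
\end{equation}
The left-hand inequalities in these two chains give
\begin{equation}\label{eq:q}
w(z+1)\le q_zv(z)\qquad\text{and}\qquad q_z+q_{-z}\le1.
\end{equation}
Also by \eqref{eq:med}, the functions $w'=\omega_{L-1}v$ and $g'=\omega_{L-1}\gamma$ satisfy the hypothesis of the theorem. Let $W'$ be the weight on $\cP_{L-1}$ defined by $\omega_0,\dots,\omega_{L-2}$ and $w'$. Then $W'(\cD_j)=W(\cD_j)$ for $t+2j\le L-1$, and \eqref{eq:q} gives
\begin{equation}\label{eq:split}
W(\cU)=W'(\cU^-)+\sum_z\omega(\cC_z)\,w(z+1)\le W'(\cU^-)+\sum_zq_z\,\omega(\cC_z)\,v(z).
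\end{equation}

For each $z>0$, choose $(\cS_z,\cS_{-z})$ among $(\cC_z,\emptyset)$, $(\emptyset,\cC_{-z})$ and $(\emptyset,\emptyset)$ so as to maximize $\omega(\cS_z)v(z)+\omega(\cS_{-z})v(-z)$. Since $q_z+q_{-z}\le1$, this maximum is at least
\[
q_z\,\omega(\cC_z)\,v(z)+q_{-z}\,\omega(\cC_{-z})\,v(-z).
\]
Put $\cS_0=\cC_0'$ if $v(0)>0$, and $\cS_0=\emptyset$ otherwise. Since $q_0\le\frac12$, we have $\omega(\cS_0)v(0)\ge q_0\,\omega(\cC_0)v(0)$.

The family $\cU'=\cU^-\cup\bigcup_z\cS_z$ is good, by (a), (b) and Claim \ref{cl:zero}. By \eqref{eq:split} and the choice of the $\cS_z$,
\[
W(\cU)\le W'(\cU^-)+\sum_z\omega(\cS_z)\,v(z)=W'(\cU').
\]
The induction hypothesis, applied to $\cU'$, completes the proof.
\end{proof}

We can now deduce the main theorem.

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Let $\cF$ and $\cG$ be shifted, and identify subsets of $[n]$ with paths by \eqref{eq:path}. Let $\cU\subseteq\cP_n$ be the up-set generated by $\cF$. Lemma \ref{lem:walk}, applied to $\cF,\cF$ with $p=t$, shows that the paths of any two members of $\cF$ have sum at least $2$ at some time. So $\cU$ is good. The same lemma, applied to $\cF,\cG$ with $p=1$, shows that $[n]\setminus G\notin\cU$ for every $G\in\cG$. Define
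\begin{equation}\label{eq:band}
\cB=\{A\subseteq[n]:m-r+t\le|A\cap[m]|\le r-1\}=\{x\in\cP_n:|x_m|\le2r-m-t-1\}.
\end{equation}
For $\mathcal X\subseteq\cP_n$, let $a(\mathcal X)$ and $b(\mathcal X)$ be the numbers of sets in $\mathcal X\cap\cB$ of size $k$ and of size $n-\ell$, respectively.

By Lemma \ref{lem:core}, $\cF\setminus\cF_\infty\subseteq\cB$ and $\cG\subseteq\cG_\infty$. The complement of each set counted by $b(\cU)$ lies in $\cG_\infty\setminus\cG$. Therefore
\begin{equation}\label{eq:red}
|\cF|\le|\cF_\infty|+a(\cU),\qquad|\cG|\le|\cG_\infty|-b(\cU).
\end{equation}
Directly from the definitions,
\begin{equation}\label{eq:cand}
|\cF_j|=|\cF_\infty|+a(\cD_j),\qquad|\cG_j|=|\cG_\infty|-b(\cD_j).
\end{equation}

The paths of sets of size $k$ end at $y=2k-n-t+1$, and those of sets of size $n-\ell$ end at $y'=n-2\ell-t+1$. The assumptions on $n$ say exactly that $y\le0$ and $y\le y'$. For $0<\varepsilon<1$, put
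\[
g(z)=\varepsilon^{(z-y)^2},\qquad w(z)=\alpha\,\varepsilon^{(z-y)^2}-\beta\,\varepsilon^{(z-y')^2}.
\]
Then $g(z)/g(-z)=\varepsilon^{-4yz}$ and $w(z)/g(z)=\alpha-\beta\,\varepsilon^{(y'-y)(y+y'-2z)}$ are falling. Let $\omega_m(z)=1$ if $|z|\le2r-m-t-1$, and $\omega_m(z)=\varepsilon$ otherwise. Let $\omega_i\equiv1$ for $i\ne m$. As $\varepsilon\to0$, the resulting weight $W(\mathcal X)$ tends to $\alpha\,a(\mathcal X)-\beta\,b(\mathcal X)$. Hence Theorem \ref{thm:key} with $L=n$ gives
\[
\alpha\,a(\cU)-\beta\,b(\cU)\le\max\Big\{0,\ \max_{t+2j\le n}\big(\alpha\,a(\cD_j)-\beta\,b(\cD_j)\big)\Big\}.
\]
The indices $j>k-t$ may be omitted, since $a(\cD_j)=0$ for them. Together with \eqref{eq:red} and \eqref{eq:cand}, this proves the theorem.
\end{proof}

Corollary \ref{cor:one} follows by taking $r=k$, $\ell=1$, $\cG=\emptyset$, $\alpha=1$ and $\beta=0$, since $\cF_\infty\subseteq\cF_0$.

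\begin{proof}[\bf Proof of Corollary \ref{cor:int}]
Take $t=1$ and $r=k$. The stated bound equals $|\cF_0|+|\cG_0|$. By Theorem \ref{thm:main} and \eqref{eq:cand}, it suffices to show that
\[
a(\cD_j)\le a(\cD_0),\qquad b(\cD_0)\le b(\cD_j),\qquad b(\cD_0)\le a(\cD_0).
\]
Here all paths start at $0$, and $y=2k-n\le0<n-2\ell=y'$. Put $T=2j+1$. For a path that has a zero after time $T$, change its sign up to the first such zero. This is an involution that preserves $|x_m|$ and $x_n$ and reverses the signs of $x_1$ and $x_T$. It applies to every path ending at $y$ with $x_1<0<x_T$, which gives the first inequality. It also applies to every path ending at $y'$ with $x_1>0>x_T$, which gives the second.

For the third inequality, put $c=k-\ell$, so that $1\le c\le y'$. A path with $x_1=1$ and $x_n=y'$ visits height $c$. Reflect the part after its last such visit in the line of height $c$. This map is injective, keeps $x_1=1$, moves the endpoint to $2c-y'=y$, and does not increase $|x_m|$. Hence $b(\cD_0)\le a(\cD_0)$.
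\end{proof}

\section{Proof of Theorem \ref{thm:p}}

In this range a double reflection suffices.

\begin{proof}[\bf Proof of Theorem \ref{thm:p}]
Put $\cG^*=\{G\in\binom{[n]}\ell:|G\cap[m]|\ge m-r+p\}$. The pair $\cF_\infty,\cG^*$ is cross-$p$-intersecting, so the bound is attained. Let $\cF$ and $\cG$ be shifted. The assumptions give $n\ge2k-t+1$. By Lemma \ref{lem:core}, we have $\cG\subseteq\cG^*$ and $\cF\setminus\cF_\infty\subseteq\cB$, with $\cB$ as in \eqref{eq:band}. It remains to construct an injection from $\cF\setminus\cF_\infty$ to $\cG^*\setminus\cG$.

Let $x$ be the path of $F\in\cF\setminus\cF_\infty$, and put $c=p-t$ and $d=k-\ell+p-t$. By assumption,
\[
x_0=1-t\le c\le0\qquad\text{and}\qquad x_n=2k-n-t+1\le d\le0.
\]
By Lemma \ref{lem:walk}, applied to $F$ and $F$, the path $x$ is positive at some time. Hence the first time $\sigma$ at which $x$ has height $c$ and the last time $\tau$ at which it has height $d$ both exist, and $\sigma<\tau$. Define
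\[
\xi_i=\begin{cases}2c-x_i&\text{if }i\le\sigma,\\ x_i&\text{if }\sigma\le i\le\tau,\\ 2d-x_i&\text{if }i\ge\tau.\end{cases}
\]
Then $\xi$ has steps $\pm1$ and $\xi\ge x$. Moreover, $\sigma$ is the first time at which $\xi$ has height $c$, and $\tau$ is the last time at which it has height $d$. So $\xi$ determines $x$.

Since $\xi_0=2p-t-1$ and $\xi_n-\xi_0=n-2\ell$, the down-steps of $\xi$ form an $\ell$-set $G$, and
\[
\xi_i=2p-t-1+i-2|G\cap[i]|.
\]
The inequality $\xi\ge x$ says that $|F\cap[i]|+|G\cap[i]|\le i+p-1$ for all $i$. So $G\notin\cG$ by Lemma \ref{lem:walk}. Finally, $c,d\le0$ gives $\xi_m\le|x_m|\le2r-m-t-1$, which means that $|G\cap[m]|\ge m-r+p$. Thus $F\mapsto G$ is the required injection.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK96} R. Ahlswede, L. H. Khachatrian, The complete nontrivial-intersection theorem for systems of finite sets, J. Combin. Theory Ser. A 76 (1996) 121--138.
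\bibitem{AK97} R. Ahlswede, L. H. Khachatrian, The complete intersection theorem for systems of finite sets, European J. Combin. 18 (1997) 125--136.
\bibitem{AK99} R. Ahlswede, L. H. Khachatrian, A pushing-pulling method: new proofs of intersection theorems, Combinatorica 19 (1999) 1--15.
\bibitem{BE} C. Bey, K. Engel, Old and new results for the weighted $t$-intersection problem via AK-methods, in: Numbers, Information and Complexity, Kluwer, 2000, 45--74.
\bibitem{EKR} P. Erd\H os, C. Ko, R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford 12 (1961) 313--320.
\bibitem{F78} P. Frankl, The Erd\H os--Ko--Rado theorem is true for $n=ckt$, in: Combinatorics (Keszthely, 1976), North-Holland, 1978, 365--375.
\bibitem{F87} P. Frankl, The shifting technique in extremal set theory, in: Surveys in Combinatorics 1987, Cambridge Univ. Press, 1987, 81--110.
\bibitem{F16} P. Frankl, New inequalities for cross-intersecting families, Moscow J. Combin. Number Theory 6 (2016) 27--32.
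\bibitem{F20} P. Frankl, Erd\H os--Ko--Rado theorem for a restricted universe, Electron. J. Combin. 27 (2020).
\bibitem{FT} P. Frankl, N. Tokushige, Some best possible inequalities concerning cross-intersecting families, J. Combin. Theory Ser. A 61 (1992) 87--97.
\bibitem{GW} J. Gu, B. Wu, Extremal $t$-intersecting families in the truncated Boolean lattice, arXiv:2611.25346, 2026.
\bibitem{HM} A. J. W. Hilton, E. C. Milner, Some intersection theorems for systems of finite sets, Quart. J. Math. Oxford 18 (1967) 369--384.
\bibitem{JXXZ} Z. Jia, Q. Xiang, J. Xiao, H. Zhang, Beyond Frankl's conjecture: Maximum sum of sizes of cross-intersecting families with restricted conditions, arXiv:2611.13749, 2026.
\bibitem{LCHL} W.-T. Li, B.-L. Chen, K.-C. Huang, K.-W. Lih, Intersecting $k$-uniform families containing all the $k$-subsets of a given set, Electron. J. Combin. 20 (2013).
\bibitem{WFL} Y. Wu, L. Feng, Y. Li, Proof of Frankl's conjecture on cross-intersecting families, J. Combin. Theory Ser. A 216 (2025) 106062.
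\end{thebibliography}

\end{document}
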